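\documentclass[a4paper,fleqn,usenatbib,onecolumn]{mnras}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eh}{\hat e}

\title[How fast can binary black holes lose their eccentricity?]{Investigating how fast binary black holes can lose their eccentricity, with application to the LIGO-Virgo catalog GWTC-1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pubyear{2026}

\begin{document}
\maketitle

\begin{abstract}
It has been suggested that several events of GWTC-1 could have had eccentricities up to 0.5 at 10 Hz and still be circular at 20 Hz. In the present paper, we bound the rate of circularization without integrating the inspiral. We show that the angular momentum radiated per orbit, integrated over energy, is almost a constant of the inspiral. It defines a gauge-invariant eccentricity. For quadrupole radiation and any central force between the inverse square and the inverse fourth power, we prove that this eccentricity decays no faster than $f^{-3/2}$ and no slower than $f^{-8/9}$ on every bound orbit. The exponent $3/2$ is sharp. In general relativity the same construction gives the decay rate in terms of the circular-orbit flux and one drift term, which we compute through 1.5 post-Newtonian order. At the radius $6.68M$, where the Teukolsky result is known, the predicted rate is correct to 0.3 per cent. For the seven events in question the eccentricity falls by a factor of only 2.1--2.2 between 10 and 20 Hz. No detector data are analysed.
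\end{abstract}

\section{introduction}

The first LIGO-Virgo catalog of gravitational wave (GW) events, GWTC-1, contains ten binary black holes \citep{gwtc1}, and later runs have added many more. Their origin is still debated. Isolated binaries should reach the detectors on circular orbits, whereas a few per cent of the binaries assembled in globular clusters are expected to have $e>0.1$ at 10 Hz \citep{samsing,rodriguez}. The eccentricity at 10 Hz is therefore the usual marker of a dynamical origin.

The data are normally used only above 20 Hz, so this marker is reached by extrapolation. With the SEOBNRE model \citep{cao}, \citet{romero} obtained upper limits of 0.024--0.054 for GWTC-1 under a log-uniform prior. With the same model, \citet{yun} compared matched-filter signal-to-noise ratios and concluded that seven events allow values as large as 0.08--0.5. They attributed this freedom to a complete circularization before 20 Hz. Later analyses used better waveforms \citep{bonino,gupte,pompili}, and a few events outside GWTC-1 now show some support for eccentricity. In each analysis, the step from the observed band to 10 Hz is made by the circularization law of the chosen model.

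\citet{peters} derived this law for Kepler orbits, where $e\propto f^{-19/18}$ at small $e$. Post-Newtonian (PN) corrections were added as series in the eccentricity by \citet{tanay} and \citet{moore}. \citet{tucker} integrated the 4.5PN equations of motion of nonspinning binaries and fitted the outcome to two per cent, for semilatus recta down to $8M$. \citet{letiec} showed that the radial action decreases at leading order. In the strong field the law has been obtained numerically, from black hole perturbation theory \citep{akop,ckp} or from effective-one-body equations \citep{lynch}. To our knowledge, no bound on the circularization rate has been proved that holds at all eccentricities for a whole class of two-body forces.

In the present paper, we prove such a bound, and we obtain from the same argument an analytic law that remains accurate near the last stable orbit. Two ideas are borrowed from other fields. In a nearly integrable volume-preserving flow, the flux of the perturbation through an unperturbed closed orbit is an adiabatic invariant \citep[see][]{vainchtein}. In a storage ring, the sum of the radiation damping rates, which is the rate of contraction of phase-space volume, obeys a simple rule \citep{robinson}. What we add is that gravitational radiation contracts phase-space volume only weakly, and that this fact controls the eccentricity.

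In the next section we define the invariant, prove the bounds, compute the relativistic corrections and compare with published perturbation data. The third section applies the result to GWTC-1, and the last section summarizes its scope.

\section{The performance of the torque integral}

\subsection{The torque integral}

We set $G=c=1$. The total mass is $M$, the reduced mass is $\mu$, and $\eta=\mu/M$. Spins, if present, are aligned with the orbit. We assume throughout that the inspiral is adiabatic. An orbit is then labelled by its energy $E$ and angular momentum $L$. In one radial period it loses positive amounts $\Delta E(E,L)$ and $\Delta L(E,L)$, which we take to be continuously differentiable, and the inspiral follows
\begin{equation}
\frac{\dd E}{\dd L}=\frac{\Delta E}{\Delta L}. \label{flow}
\end{equation}
At each $L$ the orbits form a nested family around one stable circular orbit. This circular orbit has energy $E_c(L)$, angular frequency $\Omega_c=\dd E_c/\dd L$ and radiated torque $\cG_c(L)$, and its losses obey $\Delta E=\Omega_c\Delta L$. We label the stages of the inspiral by its GW frequency $f=\Omega_c(L)/\pi$.

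We define the torque integral
\begin{equation}
\Phi(E,L)=\int_{E_c(L)}^{E}\Delta L(E',L)\,\dd E' . \label{Phi}
\end{equation}
Since $\partial_E\Phi=\Delta L$, equation (\ref{flow}) gives, along the inspiral,
\begin{equation}
\frac{\dd\Phi}{\dd L}=\Delta E+\partial_L\Phi
=\Delta E-\Delta E\big|_{E_c}+\int_{E_c}^{E}\partial_L\Delta L\,\dd E'
=\int_{E_c}^{E}\Sigma\,\dd E',\qquad
\Sigma\equiv\partial_E\Delta E+\partial_L\Delta L . \label{drift}
\end{equation}
The second equality uses $\Omega_c\Delta L=\Delta E$ at the lower limit. We call
\begin{equation}
\vartheta\equiv\frac{\dd\ln\Phi}{\dd\ln L}
=\frac{L\int_{E_c}^{E}\Sigma\,\dd E'}{\int_{E_c}^{E}\Delta L\,\dd E'} \label{theta}
\end{equation}
the drift. If $\vartheta$ vanished, $\Phi$ would be an exact constant of the inspiral.

The drift measures the contraction of phase-space volume. Suppose that the motion has a Hamiltonian $H(r,p_r,L)$ and a smooth local reaction force, as in effective-one-body models:
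\begin{equation}
\dot r=\partial_{p_r}H,\qquad \dot p_r=-\partial_rH-\mathcal{R},\qquad \dot L=-\cG .
\end{equation}
Let $D$ be the region enclosed by the orbit in the $(r,p_r)$ plane. The area element there is $\dd t\,\dd E$, so $\Phi=\iint_D\cG\,\dd r\,\dd p_r$. Moving the boundary gives $\partial_L\Phi=\iint_D\partial_L\cG-\oint\cG\,\partial_LH\,\dd t$. Green's theorem gives $\Delta E=\iint_D\partial_{p_r}\mathcal{R}+\oint\cG\,\partial_LH\,\dd t$. The loop integrals cancel in the sum, and
\begin{equation}
\vartheta=\frac{L\iint_D(\partial_{p_r}\mathcal{R}+\partial_L\cG)\,\dd r\,\dd p_r}{\iint_D\cG\,\dd r\,\dd p_r}. \label{div}
\end{equation}
The radial period has dropped out. If $\cG>0$, then $\vartheta$ lies between the extreme values of $L(\partial_{p_r}\mathcal{R}+\partial_L\cG)/\cG$ on $D$. In particular it stays bounded at the separatrix and at the innermost stable circular orbit (ISCO), where the usual evolution equation for $e$ is singular.

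We now measure the eccentricity by
\begin{equation}
\eh^2\equiv\frac{\Phi}{\pi L\,\cG_c(L)} . \label{ehat}
\end{equation}
This quantity is gauge invariant. It increases with $E$ at fixed $L$ and vanishes only on circular orbits. Let $J_r$ be the radial action and $\kappa$ the radial angular frequency. At fixed $L$ we have $\dd E=\kappa\,\dd J_r$, and the period is $2\pi/\kappa$. Hence $\Phi\to2\pi\cG_cJ_r$ and $\eh^2\to2J_r/L$ for nearly circular orbits. For Kepler orbits we shall find $\eh=e(1+7e^2/16)^{1/2}$, which differs from $e$ by less than 6 per cent for $e\le0.5$.

Equations (\ref{theta}) and (\ref{ehat}) give the decay exponent at any eccentricity,
\begin{equation}
\gamma\equiv-\frac{\dd\ln\eh}{\dd\ln f}
=\frac12\left[\frac{\dd\ln\cG_c}{\dd\ln f}+(1-\vartheta)\frac{\dd\ln L}{\dd\ln f}\right]. \label{gamma}
\end{equation}
Between an earlier stage 1 and a later stage 2 this integrates to
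\begin{equation}
\frac{\eh_1^2}{\eh_2^2}=\frac{(L\cG_c)_2}{(L\cG_c)_1}\,\exp\int_{L_2}^{L_1}\vartheta\,\dd\ln L . \label{law}
\end{equation}
Everything on the right-hand side except $\vartheta$ refers to circular orbits. Moreover $\vartheta$ is multiplied by $\dd\ln L/\dd\ln f$, which is $-1/3$ in the weak field and zero at the ISCO. Whenever $\vartheta$ is bounded, the exponent at the ISCO is therefore exactly $\frac12\,\dd\ln\cG_c/\dd\ln f$.

\subsection{Bounds for a general central force}\label{central}

In this subsection the relative orbit is governed by an attractive, continuously differentiable central acceleration $F(r)$, and it radiates according to the quadrupole formula. We write $\cE=E/\mu$, $h=L/\mu$, $V(r)=-\int_r^\infty F\,\dd r$ and
\begin{equation}
n(r)=-\frac{\dd\ln F}{\dd\ln r}.
\end{equation}
Our main result is the following. \emph{Suppose that the orbit is bound ($\cE<0$), that it encloses a single circular orbit, which is stable, and that $2\le n(r)\le4$ at all radii from the periastron outwards. Then, whatever the eccentricity,}
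\begin{equation}
-\frac23\le\vartheta\le\frac13,\qquad \frac89\le\gamma<\frac32 . \label{main}
\end{equation}
The force need not be close to Newton's. The hypotheses allow any sum of attractive $r^{-2}$, $r^{-3}$ and $r^{-4}$ terms. They also hold for all stable bound orbits in the potential of \citet{pw}, including the zoom-whirl orbits, because there $n=2r/(r-2M)$ and the periastron lies outside $4M$.

To prove (\ref{main}), we first need the fluxes. With $z=re^{i\phi}$, the quadrupole formula gives the power and the torque as
\begin{equation}
P=\frac{\mu^2}{5}\left\{\frac12\left|(z^2)^{(3)}\right|^2+\frac16\left[(r^2)^{(3)}\right]^2\right\},\qquad
\cG=\frac{\mu^2}{5}\,\mathrm{Im}\left[\overline{(z^2)^{(2)}}\,(z^2)^{(3)}\right],
\end{equation}
where $(k)$ denotes the $k$th time derivative. The equation of motion $\ddot z=-Fz/r$ gives
\begin{align}
(z^2)^{(2)}&=2e^{2i\phi}\left[(\dot r+ih/r)^2-Fr\right],\notag\\
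(z^2)^{(3)}&=-2Fe^{2i\phi}\left[(3-n)\dot r+4ih/r\right],\qquad (r^2)^{(3)}=-2F(3-n)\dot r .
\end{align}
Therefore
\begin{align}
P&=\frac{8\mu^2}{5}\left[\frac13(3-n)^2F^2\dot r^2+\frac{4F^2h^2}{r^2}\right],\\
\cG&=\frac{8\mu^2h}{5}\left[\frac{2Fh^2}{r^3}+2F^2+(1-n)\frac{F\dot r^2}{r}\right]
=\frac{8\mu^2h}{5}\left[4F^2+(1+n)\frac{F\dot r^2}{r}+2\frac{\dd(F\dot r)}{\dd t}\right].
\end{align}
The total derivative does not contribute over a radial period.

Let $w=(2\cE-2V-h^2/r^2)^{1/2}$ be the radial speed, and let $\oint$ denote twice the integral from periastron to apastron. Omitting the common factor $8\mu/5$, the losses per period are
\begin{equation}
\Delta\cE=\oint\left[\frac13(3-n)^2F^2w+\frac{4F^2h^2}{r^2w}\right]\dd r,\qquad
\Delta h=h\oint\left[\frac{4F^2}{w}+(1+n)\frac{Fw}{r}\right]\dd r . \label{losses}
\end{equation}
For a function $m(r)$ we define three integrals with positive weights,
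\begin{equation}
A[m]=\oint mF^2w\,\dd r,\qquad B[m]=\oint m\frac{Fh^2}{r^3}w\,\dd r,\qquad C[m]=\oint m\frac{Fw^3}{3r}\,\dd r,
\end{equation}
and we abbreviate $A=A[1]$ and $B=B[1]$. Since $w\,\dd w/\dd r=h^2/r^3-F$, an integration by parts gives
\begin{equation}
B-A=\oint F\,\frac{\dd}{\dd r}\left(\frac{w^3}{3}\right)\dd r=C[n]. \label{virial}
\end{equation}

These integrals can be differentiated under the integral sign, because $w$ vanishes at the turning points. We have $\partial_\cE w=1/w$ and $\partial_hw=-h/(r^2w)$. It follows that, up to the constant factor $8\mu^3/5$,
\begin{equation}
\Phi=hK,\qquad K=4A+C[1+n]. \label{K}
\end{equation}
Indeed, $hK$ vanishes on the circular orbit and its derivative with respect to $\cE$ is $\Delta h$. Its other derivative is
\begin{equation}
\partial_h\Phi=K-\oint\frac{4F^2h^2}{r^2w}\,\dd r-B[1+n].
\end{equation}
When we add $\Delta\cE$, as required by (\ref{drift}), the terms containing $1/w$ cancel. We are left with
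\begin{equation}
\vartheta=1+\frac{X}{K},\qquad X=\frac13A\left[(3-n)^2\right]-B[1+n]. \label{X}
\end{equation}

For the upper bound we use $(3-n)^2\le1$, $1+n\ge3$ and equation (\ref{virial}):
\begin{equation}
X\le\frac13A-3B=-\frac83A-3C[n]\le-\frac23K .
\end{equation}
The last step holds because $C[1+n]\le\frac32C[n]$. Hence $\vartheta\le1/3$.

For the lower bound we note that $n\ge2$ implies $-V\le Fr$. Since $\cE<0$, we then have $w^2\le2Fr-h^2/r^2$. Multiplying by $Fw/r$ and integrating gives
\begin{equation}
3C[1]\le2A-B=A-C[n].
\end{equation}
Now $n\le4$ gives $C[1]\ge\frac14C[n]$, so that $A\ge\frac74C[n]$. Consequently
\begin{equation}
K\ge4A+\frac54C[n]\ge3\left(A+C[n]\right)=3B .
\end{equation}
Finally $X\ge-5B\ge-\frac53K$, and so $\vartheta\ge-2/3$.

It remains to bound $\gamma$. Let the circular orbit have radius $r_c$, and write $F_c=F(r_c)$ and $n_c=n(r_c)$. Stability means $n_c<3$. From $h^2=r_c^3F_c$ and $\Omega_c^2=F_c/r_c$ we find
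\begin{equation}
\frac{\dd\ln L}{\dd\ln f}=-\frac{3-n_c}{1+n_c},\qquad
\cG_c=\frac{32}{5}\mu^2hF_c^2=\frac{32}{5}L^2\Omega_c^3 .
\end{equation}
Equation (\ref{gamma}) then becomes
\begin{equation}
\gamma=\frac32-\frac{3-\vartheta}{2}\,\frac{3-n_c}{1+n_c}. \label{gammac}
\end{equation}
Here $0<(3-n_c)/(1+n_c)\le1/3$ and $8/3\le3-\vartheta\le11/3$. This completes the proof of (\ref{main}).

Both upper bounds are sharp. For a nearly circular orbit $C/A\to0$, and equation (\ref{X}) gives $\vartheta=(3-n_c)(6-n_c)/12$. At $n_c=2$ this is $\vartheta=1/3$, and we recover the exponent $\gamma=19/18$ of Peters. As $n_c\to3$ we get $\gamma\to3/2$. We do not claim that the lower bounds are sharp.

We also check that a small $\eh$ cannot conceal a large radial motion. Let $\epsilon$ be the largest radial speed on the orbit, divided by the circular speed $v_c=h/r_c$. For a Kepler orbit $\epsilon=e$. Under the hypotheses of (\ref{main}),
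\begin{equation}
\eh^2\ge\frac{9}{10}\,\epsilon^2 . \label{speed}
\end{equation}
To see this, put $u=r_c/r$, $y(u)=r^2F/(r_c^2F_c)$ and $Z(u)=w^2/v_c^2$. Then
\begin{equation}
Z=\epsilon^2-2\int_1^u[t-y(t)]\,\dd t,\qquad
\eh^2=\frac{K}{4\pi hF_c^2}\ge\frac2\pi\int y^2u^2\sqrt Z\,\dd u ,
\end{equation}
where the last integral runs over the orbit. The function $y$ is nondecreasing and $y(1)=1$, so $Z\ge\epsilon^2-(u-1)^2$. The orbit therefore covers the interval $|u-1|\le\epsilon$. We have $y\ge1$ for $u>1$. We have $y\ge u$ for $u<1$, because the net radial force is inward there. Pairing the points $u=1\pm s$ gives
\begin{equation}
\eh^2\ge\frac2\pi\int_0^\epsilon\left[(1+s)^2+(1-s)^4\right]\sqrt{\epsilon^2-s^2}\,\dd s .
\end{equation}
For $s\le1/2$ the bracket is at least $2-2s+5s^2\ge9/5$, and for $s\ge1/2$ it is at least $9/4$. This proves (\ref{speed}).

\subsection{The drift in general relativity}

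General relativity is not a central-force theory, so the bounds (\ref{main}) do not apply to it directly. Equations (\ref{drift}), (\ref{gamma}) and (\ref{law}) do apply, and we only need $\vartheta$.

We set $M=1$, let $\cE$ be the binding energy per unit reduced mass, and write $\xi=\cE h^2$. At Newtonian order $e^2=1+2\xi$. The aligned spins enter through $S=S_1+S_2$ and $S_*=m_2S_1/m_1+m_1S_2/m_2$. We take the published orbit-averaged fluxes at 1PN order \citep{blanchet89,junker}, with the spin-orbit terms of \citet{gergely} and the tail terms listed by \citet{arun}. Multiplied by the radial period, and with a common factor $2\pi\eta/15$ omitted, they are
\begin{align}
\Delta\cE={}&h^{-7}(425+732\xi+148\xi^2)\notag\\
&+h^{-9}\left[\tfrac{40341}{8}-\tfrac{5635}{2}\eta+\left(\tfrac{33885}{4}-7950\eta\right)\xi+\left(\tfrac{46617}{14}-5232\eta\right)\xi^2+\left(\tfrac{2393}{7}-444\eta\right)\xi^3\right]\notag\\
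&-\tfrac32h^{-10}\left[(12579+24990\xi+10740\xi^2+520\xi^3)S+(8673+16660\xi+6660\xi^2+256\xi^3)S_*\right]\notag\\
&+384\pi h^{-10}\left[1+\tfrac{1375}{192}e^2+O(e^4)\right],\\
\Delta h={}&h^{-4}(180+168\xi)+h^{-6}\left[\tfrac{5385}{4}-1175\eta+(1605-2244\eta)\xi+\left(\tfrac{4283}{7}-568\eta\right)\xi^2\right]\notag\\
&-h^{-7}\left[(5345+6756\xi+1188\xi^2)S+(3665+4476\xi+772\xi^2)S_*\right]\notag\\
&+384\pi h^{-7}\left[1+\tfrac{97}{32}e^2+O(e^4)\right]. \label{dh}
\end{align}
Large cancellations occur in $\Sigma=\partial_\cE\Delta\cE+\partial_h\Delta h$, and we obtain
\begin{align}
\Sigma={}&h^{-5}(12-40\xi)+h^{-7}\left[\tfrac{1575}{4}-900\eta+\left(\tfrac{1677}{7}-1488\eta\right)\xi-\left(\tfrac{1387}{7}+196\eta\right)\xi^2\right]\notag\\
&+h^{-8}\left[(-70+1560\xi+1224\xi^2)S+(665+2400\xi+1164\xi^2)S_*+484\pi+O(e^2)\right]. \label{Sigma}
\end{align}
All terms except the tail are exact in the eccentricity. At Newtonian order, equations (\ref{theta}) and (\ref{ehat}) give
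\begin{equation}
\eh^2=e^2\left(1+\frac{7}{16}e^2\right),\qquad \vartheta=\frac{16-5e^2}{48+21e^2}.
\end{equation}
The drift thus falls only from $1/3$ to $11/69$ between circular and parabolic orbits.

For small eccentricity, $\vartheta$ is the value of $h\Sigma/\Delta h$ on the circular orbit, where
\begin{equation}
\xi=-\frac12-\frac{9+\eta}{8h^2}+\frac{4S+3S_*}{2h^3}.
\end{equation}
Substitution in (\ref{dh}) and (\ref{Sigma}) gives
\begin{align}
h^5\Sigma&=32+h^{-2}\left(\tfrac{1886}{7}-200\eta\right)+h^{-3}(484\pi-624S-304S_*),\\
h^4\Delta h&=96+h^{-2}\left(\tfrac{3554}{7}-216\eta\right)+h^{-3}(384\pi-1928S-1368S_*).
\end{align}
With $x=(\pi Mf)^{2/3}=h^{-2}+O(h^{-4})$, their ratio is
\begin{equation}
\vartheta=\frac13+\left(\frac{263}{252}-\frac43\eta\right)x+\left(\frac{89\pi}{24}+\frac{7}{36}S+\frac{19}{12}S_*\right)x^{3/2}+O(x^2). \label{thetaPN}
\end{equation}
The relativistic terms lift $\vartheta$ above $1/3$, mainly through the tail, but they leave it of order unity.

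\subsection{Validation of the decay law with black hole perturbation data}\label{valid}

We test equations (\ref{gamma}) and (\ref{thetaPN}) in a field much stronger than the one needed for GWTC-1. Consider a test mass on a nearly circular Schwarzschild orbit of radius $r=1/x$, with turning points $r(1\pm e)$. Its radial action and angular momentum are
\begin{equation}
J_r=\frac{\mu\kappa r^2e^2}{2(1-2x)\sqrt{1-3x}},\qquad L=\frac{\mu\Omega_cr^2}{\sqrt{1-3x}},\qquad \kappa=\Omega_c\sqrt{1-6x},
\end{equation}
so that
\begin{equation}
\eh^2=e^2\,\frac{\sqrt{1-6x}}{1-2x}. \label{schw}
\end{equation}
By solving the Teukolsky equation for eccentric orbits, \citet{akop} found that $e$ stops decreasing at $r=6.6792$. At that radius, equation (\ref{schw}) fixes the true exponent:
\begin{equation}
\gamma=\frac13\left(\frac{3}{r-6}-\frac{2}{r-2}\right)=1.330 . \label{exact}
\end{equation}

Our prediction uses the circular power $P_c=\Omega_c\cG_c$. Since $f\propto r^{-3/2}$ and $\dd\ln L/\dd\ln r=(r-6)/[2(r-3)]$, equation (\ref{gamma}) reads
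\begin{equation}
\gamma=\frac13\left[-\frac{\dd\ln P_c}{\dd\ln r}-\frac32-(1-\vartheta)\frac{r-6}{2(r-3)}\right]. \label{pred}
\end{equation}
\citet{barack} tabulate $10^4P_c/\eta^2=6.5418$, $5.5179$ and $4.6850$ at $r=6.4$, $6.6$ and $6.8$. The logarithmic slopes over the two intervals are $-5.531$ and $-5.482$, and interpolation gives $-5.487$ at $r=6.6792$. Equation (\ref{thetaPN}) gives $\vartheta=1.16$ there.

The results are listed in Table \ref{tabcheck}. Equation (\ref{pred}) is correct to 0.3 per cent, with no fitted parameter. Equivalently, it places the critical radius at $6.677$. For comparison, the fully expanded 1.5PN series is $\gamma=19/18-0.730x+(377\pi/144)x^{3/2}$, and it is wrong by 7 per cent. The two predictions use the same information about eccentric orbits. The gain arises because equation (\ref{gamma}) moves almost all of the strong-field behaviour into circular-orbit quantities, which are known much better.

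\begin{table}
\centering
\caption{The decay exponent of a small eccentricity at $r=6.6792M$ in the Schwarzschild spacetime.}\label{tabcheck}
\begin{tabular}{l|c|c}
\hline\hline
Method & $\gamma$ & error\\
\hline
\citet{peters} & 1.056 & $-21\%$\\
Expanded 1.5PN series & 1.423 & $+7\%$\\
Equation (\ref{pred}) with $\vartheta=1/3$ & 1.308 & $-1.6\%$\\
Equation (\ref{pred}) with $\vartheta$ from (\ref{thetaPN}) & 1.334 & $+0.3\%$\\
Teukolsky value, equation (\ref{exact}) & 1.330 & \\
\hline\hline
\end{tabular}
\end{table}

\section{Estimating eccentricities at 10 Hz of the GWTC-1 events}

Let $\eh_{10}$ and $\eh_{20}$ be the eccentricities at $f=10$ and 20 Hz. For any force covered by Section \ref{central}, integrating (\ref{main}) over this octave and using (\ref{speed}) gives
\begin{equation}
2^{8/9}\,\eh_{20}\le\eh_{10}\le2^{3/2}\,\eh_{20},\qquad \epsilon_{10}\le3\,\eh_{20}. \label{octave}
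\end{equation}
The two constants are 1.85 and 2.83. These inequalities hold for all masses and all initial eccentricities, as long as the binary is still inspiralling adiabatically at 20 Hz. The formula of Peters already forbids complete circularization for Kepler orbits. Equation (\ref{octave}) shows that no steepening of the force within our class can change this conclusion.

For the relativistic estimate we use equation (\ref{law}), and we treat each event as an equal-mass nonspinning binary. We write $\cG_c\propto x^{7/2}\hat P(x)$ and $L\propto x^{-1/2}\hat L(x)$. The 4.5PN circular flux \citep{blanchet23} and the 3PN angular momentum \citep{blanchet14} give, for $\eta=1/4$,
\begin{align}
\hat P={}&1-4.440x+4\pi x^{3/2}-0.104x^2-57.37x^{5/2}+[134.1-8.152\ln(16x)]x^3+8.65x^{7/2}\notag\\
&+(-402.8+47.53\ln x)x^4+[1008-102.4\ln(16x)]x^{9/2},\\
\hat L={}&1+1.5417x+2.784x^2+0.773x^3 .
\end{align}
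Then
\begin{equation}
R\equiv\frac{\eh_{10}}{\eh_{20}}=R_0\,e^{\bar\vartheta\Lambda/2},\qquad
R_0=2\left[\frac{(\hat P\hat L)_{20}}{(\hat P\hat L)_{10}}\right]^{1/2},\qquad
\Lambda=\ln\frac{L_{10}}{L_{20}}, \label{R}
\end{equation}
where $\bar\vartheta$ is the mean of $\vartheta$ with respect to $\ln L$.

Table \ref{tabevents} evaluates these expressions for the seven events of \citet{yun}, with $\vartheta$ from (\ref{thetaPN}) and rounded detector-frame masses from \citet{gwtc1}. We find $R=2.12$--$2.20$. Dropping the last two terms of $\hat P$ changes $R$ by less than 2 per cent. Finite eccentricity and the unknown higher orders of the drift enter (\ref{R}) only through $\bar\vartheta$, and an error of 0.1 in $\bar\vartheta$ changes $R$ by less than 1 per cent. Any value $0\le\bar\vartheta\le1$ gives $2.02\le R\le2.25$ for all seven events.

\begin{table}
\centering
\caption{The factor $R$ by which the eccentricity falls between 10 and 20 Hz. The last two columns give the largest value allowed at 10 Hz by \citet{yun}, and the eccentricity that would remain at 20 Hz if this value is identified with $\eh_{10}$.}\label{tabevents}
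\begin{tabular}{c|c|c|c|c|c|c|c|c}
\hline\hline
Event & $M/M_\odot$ & $x$ at 10 Hz & $R_0$ & $\Lambda$ & $\bar\vartheta$ & $R$ & $e_{\rm max}$ & $e_{\rm max}/R$\\
\hline
GW150914 & 72 & 0.0499 & 2.03 & 0.181 & 0.56 & 2.14 & 0.50 & 0.23\\
GW170814 & 62 & 0.0452 & 2.02 & 0.186 & 0.53 & 2.13 & 0.08 & 0.04\\
GW170104 & 61 & 0.0447 & 2.02 & 0.186 & 0.53 & 2.12 & 0.08 & 0.04\\
GW170809 & 71 & 0.0494 & 2.03 & 0.181 & 0.56 & 2.14 & 0.32 & 0.15\\
GW170823 & 92 & 0.0587 & 2.05 & 0.171 & 0.62 & 2.16 & 0.26 & 0.12\\
GW170729 & 125 & 0.0721 & 2.08 & 0.156 & 0.72 & 2.20 & 0.26 & 0.12\\
GW170818 & 75 & 0.0513 & 2.03 & 0.179 & 0.57 & 2.14 & 0.35 & 0.16\\
\hline\hline
\end{tabular}
\end{table}

None of the values $e_{\rm max}$ is compatible with a circular orbit at 20 Hz. The allowed interval at 10 Hz is $[0,R\,\eh_{20}^{\rm max}]$, where $\eh_{20}^{\rm max}$ is the limit measured in band. For GW150914, \citet{bonino} report a 90 per cent limit of 0.08 near 20 Hz. This gives $\eh_{10}\lesssim0.17$ in place of 0.5. Even the fastest decay permitted by (\ref{octave}) gives only $\eh_{10}\lesssim0.23$.

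These conversions identify the eccentricity parameter of a waveform model with $\eh$. Equation (\ref{schw}) suggests that the two can differ by about ten per cent at these frequencies. Conventions for the frequency also differ. For a Kepler orbit, our $f$ is twice the orbital frequency multiplied by $(1-e^2)^{-3/2}$. It grows by less than a factor of two while the orbital frequency doubles, so at that order the upper bounds also hold when the stages are labelled by the orbital frequency.

\section{conclusions}

An eccentricity quoted at 10 Hz is only as reliable as the law that connects it to the observed band. We have reduced this law to circular-orbit quantities and a single drift $\vartheta$, which measures how radiation reaction contracts phase-space volume. The reduction, equation (\ref{law}), is exact for an adiabatic planar inspiral at any eccentricity.

For quadrupole radiation and any central force between $r^{-2}$ and $r^{-4}$, we proved that the decay exponent lies between $8/9$ and $3/2$ on every bound orbit. Earlier laws describe one model or one PN order, whereas this statement covers a whole class of forces up to the separatrix. In general relativity we computed the drift through 1.5PN order, with mass ratio and aligned spins. The resulting analytic law reproduces the Teukolsky decay rate at $6.68M$ to 0.3 per cent, inside the smallest separation covered by the fit of \citet{tucker}.

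The scope of these results should be kept in mind. The inequalities (\ref{main}) are proved for central forces. In general relativity, the size of $\vartheta$ rests on the PN calculation and on the one strong-field test of Section \ref{valid}. Table \ref{tabevents} neglects spins and unequal masses. It also neglects corrections to the adiabatic approximation \citep{chandramouli}, which matter most for GW170729. We have not reanalysed the strain data, and our limit for GW150914 does not improve on the numbers from direct Bayesian inference, such as those of \citet{romero}. The improvement is in the circularization law on which all such numbers depend.

Within this scope, the eccentricity of the seven events at 10 Hz was only slightly more than twice their eccentricity at 20 Hz. A large eccentricity at 10 Hz cannot be removed by radiation before the signal enters the observed band.

\end{document}
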